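# A short proof of geometric ergodicity for Langevin dynamics with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog and Mattingly proved that Langevin dynamics with an admissible, possibly singular, potential converges exponentially fast to the Gibbs measure in a weighted total variation distance. We give a short, self-contained proof from Itô's formula and Girsanov's theorem. It uses neither Hörmander's theorem nor the Stroock–Varadhan support theorem, and it quotes no ergodic theorem. The Lyapunov function has a bounded corrector, which needs no cutoff. This also sharpens the result: the weight can be taken to be exactly $e^{bH}$.

## 1. Statement and background

Fix $\gamma,T>0$ and put $\sigma=\sqrt{2\gamma T}$. Let $U:\mathbb R^n\to[0,\infty]$, where $n=Nd$ for $N$ particles in $\mathbb R^d$. Set
$$\mathcal O=\{U<\infty\},\qquad \mathcal X=\mathcal O\times\mathbb R^n,\qquad H(q,p)=\tfrac12|p|^2+U(q).$$
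We study the process $x_t=(q_t,p_t)$ on $\mathcal X$ given by
$$dq_t=p_t\,dt,\qquad dp_t=-\big(\gamma p_t+\nabla U(q_t)\big)\,dt+\sigma\,dB_t. \tag{1}$$
We write $P_t$ for its transition kernel and
$$\mathcal L=p\cdot\nabla_q-(\gamma p+\nabla U)\cdot\nabla_p+\gamma T\Delta_p$$
for its generator. The assumptions are:

- **(A1)** $\mathcal O$ is nonempty, open and connected, $U\in C^2(\mathcal O)$, and $\int_{\mathcal O}e^{-U/T}dq<\infty$.
- **(A2)** Each sublevel set $\{U\le R\}$ is compact.
- **(A3)** $|\nabla U|\to\infty$ and $|\nabla^2U|/|\nabla U|^2\to0$ as $U\to\infty$.

These are the admissible potentials of [1], with $C^\infty$ relaxed to $C^2$. In [1], (A2) is worded as precompactness of $\{U<R\}$, and is used in the form stated here. The closure must lie in $\mathcal O$: if $U$ were zero on an open ball and infinite outside it, the process could leave $\mathcal X$.

Let $\mu$ be the probability measure on $\mathcal X$ with density proportional to $e^{-H/T}$. For a weight $W>0$, put
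$$\rho_W(\nu_1,\nu_2)=\sup_{|\phi|\le 1+W}\int\phi\,d(\nu_1-\nu_2)=\int(1+W)\,d|\nu_1-\nu_2|.$$

**Theorem.** *Assume (A1)–(A3). Solutions of (1) stay in $\mathcal X$ for all time, and $\mu$ is the unique invariant probability measure. Let $b\in(0,1/T)$ and $W=e^{bH}$. Then $\mu(W)<\infty$, and there are $C,\eta>0$ such that*
$$\rho_W(\nu P_t,\mu)\le Ce^{-\eta t}\rho_W(\nu,\mu)$$
*for all $t\ge0$ and all probability measures $\nu$ with $\nu(W)<\infty$.*

The main theorem of Herzog and Mattingly [1] asserts this for smooth $U$ and for *some* smooth weight $W=\exp(bH(1+o(1)))$. Since $e^{bH}$ is such a weight, their theorem follows in full.

### Previous work

The theorem of [1] extended the one-particle result of Cooke, Herzog, Mattingly, McKinley and Schmidler [2]. Its proof is the simplest I know in this generality. It uses the Lyapunov function
$$\exp\Big(bH+\kappa\,\alpha(U)\,\frac{p\cdot\nabla U}{|\nabla U|^2}\Big), \tag{2}$$
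where $\alpha$ is a cutoff.

Lu and Mattingly [3] treated Coulomb interactions, including the planar logarithmic case, which (A3) excludes. Explicit rates in weighted $H^1$ and $L^2$ norms were obtained in [4, 5], with weights modelled on (2). The combination of a Lyapunov function, hypoellipticity and a control problem remains the usual method for related models [6, 7].

### What is new

The corrector in (2) is linear in $p$. It therefore creates errors of order $|p|^2$, the same order as the friction, and a slowly varying cutoff is tuned to keep them small everywhere. We replace $p_i$ by $\arctan p_i$. The errors are then $O(1+|p|)$, so friction dominates them at large $|p|$ whatever their coefficients. The corrector is also bounded, which gives the exact weight $e^{bH}$. To my knowledge this Lyapunov function, and the exact weight under (A1)–(A3), are new.

The rest of the proof is shortened as follows.

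| Step | In [1] | Here |
|---|---|---|
| Drift | Cutoff and four parameters chosen in turn | One explicit constant |
| Minorization | Hörmander's theorem, support theorem, control problem, two-step argument | One Girsanov formula and Fatou's lemma |
| Invariance | Infinitesimal criterion $\mathcal L^*e^{-H/T}=0$ | The same formula, reversed in time |
| Convergence | Harris's theorem, quoted | A direct two-case estimate |
| Uniqueness | Strong Feller property and ergodic decomposition | Follows from that estimate |

Several ideas are borrowed. Correcting $H$ in the direction $\nabla U/|\nabla U|^2$ is the idea of [1]. Girsanov's theorem has been used for local properties of kinetic equations in [8, 9, 10], and together with bridges in [11]. Reversing path weights in time goes back to Onsager and Machlup [12]. Section 4 is a variant of the proofs of Harris's theorem in [13, 14].

Besides Itô's formula, we use three textbook facts:

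- Equations with locally Lipschitz coefficients have unique local solutions, which are Markov.
- Girsanov's theorem holds for bounded drifts.
- On a bounded time interval, Brownian motion lies in any uniform neighbourhood of a given continuous path starting at $0$ with positive probability.

## 2. A bounded corrector

Fix $b\in(0,1/T)$. Put
$$c=b\gamma(1-bT)>0,\qquad a=b\gamma Tn+2,\qquad \kappa=a(1+2a/c).$$
Considering the cases $|p|^2\ge 2a/c$ and $|p|^2<2a/c$ gives
$$\frac c2|p|^2+\frac{\kappa}{1+|p|^2}\ge a\qquad\text{for all }p. \tag{3}$$
Define
$$V=e^{bH+\psi},\qquad \psi(q,p)=\kappa\sum_{i=1}^n\frac{\partial_iU(q)}{1+|\nabla U(q)|^2}\,\arctan p_i .$$
Since $\psi$ is bounded, $V/e^{bH}$ lies between two positive constants. In particular, $V$ has compact sublevel sets in $\mathcal X$.

**Lemma 1.** *Solutions of (1) stay in $\mathcal X$ for all time, and there is $K>0$ such that*
$$P_tV\le e^{-t}V+K\qquad\text{for all }t\ge0. \tag{4}$$

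*Proof.* Let
$$\varepsilon(q)=\frac{1+|\nabla U|+|\nabla^2U|}{1+|\nabla U|^2}.$$
By (A3), $\varepsilon\to0$ as $U\to\infty$. By (A2) and continuity, $\varepsilon$ is therefore bounded.

The vector field $\nabla U/(1+|\nabla U|^2)$ has norm at most $\varepsilon$, and its derivative has norm at most $3\varepsilon$. The function $\arctan$ and its first two derivatives are bounded. Hence $\nabla_q\psi$, $\nabla_p\psi$ and $\Delta_p\psi$ are $O(\varepsilon(q))$, uniformly in $p$.

From $\mathcal Le^f=e^f(\mathcal Lf+\gamma T|\nabla_pf|^2)$ and $\mathcal LH=\gamma Tn-\gamma|p|^2$ we get
$$
\begin{aligned}
\frac{\mathcal LV}{V}={}&b\gamma Tn-c|p|^2-\nabla U\cdot\nabla_p\psi\\
&+p\cdot\nabla_q\psi+\gamma(2bT-1)\,p\cdot\nabla_p\psi+\gamma T\big(\Delta_p\psi+|\nabla_p\psi|^2\big).
\end{aligned}
$$
The second line is $O(\varepsilon(q)(1+|p|))$. In the first line,
$$\nabla U\cdot\nabla_p\psi=\frac{\kappa}{1+|\nabla U|^2}\sum_i\frac{(\partial_iU)^2}{1+p_i^2}\ \ge\ \frac{\kappa}{1+|p|^2}-\kappa\,\varepsilon(q).$$
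So (3) gives, for some constant $M$,
$$\frac{\mathcal LV}{V}\le-2-\frac c2|p|^2+M\varepsilon(q)(1+|p|).$$
Since $\varepsilon$ is bounded, the right side is at most $-1$ whenever $|p|$ exceeds some constant $L$. For $|p|\le L$, it is at most $-1$ once $U(q)$ is large enough. Thus $\mathcal LV\le-V$ outside a compact subset of $\mathcal X$, and $\mathcal LV\le-V+K$ everywhere for some $K>0$.

Let $\tau_R=\inf\{t:H(x_t)\ge R\}$. By (A2), the local solution exists up to time $\lim_{R\to\infty}\tau_R$. Itô's formula needs only one derivative in $q$, because $q_t$ has finite variation. It gives
$$\mathbb E_x\big[e^{t\wedge\tau_R}V(x_{t\wedge\tau_R})\big]\le V(x)+K(e^t-1).$$
Hence $\mathbb P_x(\tau_R\le t)=O(e^{-bR})$ for fixed $x$ and $t$, so the solution is global. Letting $R\to\infty$ and applying Fatou's lemma gives (4). ∎

## 3. One Girsanov formula

**Lemma 2.**

*(a) The measure $\mu$ is invariant.*

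*(b) $P_1(x,dy)=r(x,y)\,dy$ for a lower semicontinuous function $r:\mathcal X\times\mathcal X\to(0,\infty]$.*

*Proof.* Fix $t>0$. Regard a trajectory as an element $(q_s)$ of $\Omega=C^1([0,t];\mathbb R^n)$, with $p_s=\dot q_s$ and $x_s=(q_s,p_s)$. Let $\Omega_{\mathcal O}\subset\Omega$ be the open set of paths that stay in $\mathcal O$. For $x=(q,p)$, let $\mathbb P_x$ be the law of the solution of (1), and let $\mathbb Q_x$ be the law of the free path
$$q_s=q+sp+I_s,\qquad I_s=\sigma\int_0^sB_u\,du. \tag{5}$$

Put $F(q,p)=\gamma p+\nabla U(q)$. We claim that $\mathbb P_x=D\,\mathbb Q_x$ for $x\in\mathcal X$, where $D=0$ off $\Omega_{\mathcal O}$ and
$$-\sigma^2\log D=\int_0^tF(x_s)\cdot dp_s+\frac12\int_0^t|F(x_s)|^2ds\qquad\text{on }\Omega_{\mathcal O}.$$
Indeed, replace $F$ by a bounded Lipschitz function that agrees with it on $\{H\le R\}$. This does not change the solution up to time $\tau_R$, so Girsanov's theorem gives the claim on the event $\{\max_{s\le t}H(x_s)<R\}$. These events increase to $\Omega_{\mathcal O}$, which has full $\mathbb P_x$-measure by Lemma 1.

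The stochastic integral can be evaluated. Write $[f]=f(x_t)-f(x_0)$. By Itô's formula and integration by parts,
$$\int_0^t p\cdot dp=\tfrac12\big[|p|^2\big]-\tfrac12n\sigma^2t,\qquad \int_0^t\nabla U\cdot dp=[p\cdot\nabla U]-\int_0^tp\cdot\nabla^2U\,p\,ds .$$
Also $\int_0^tp\cdot\nabla U\,ds=[U]$. Since $\gamma/\sigma^2=1/(2T)$, on $\Omega_{\mathcal O}$ we may take
$$D=\exp\Big(\frac{H(x_0)-H(x_t)}{2T}-\frac{S}{\sigma^2}\Big), \tag{6}$$
where
$$S=[p\cdot\nabla U]+\frac12\int_0^t\Big(\gamma^2|p|^2+|\nabla U|^2-2\,p\cdot\nabla^2U\,p-n\gamma\sigma^2\Big)ds .$$
This version of $D$ is continuous and positive on the open set $\Omega_{\mathcal O}$, and zero elsewhere. It is therefore lower semicontinuous on $\Omega$.

*(a)* Time reversal sends $(q_s,p_s)$ to $(q_{t-s},-p_{t-s})$. It preserves the measure $\mathbb Q=\int_{\mathbb R^{2n}}\mathbb Q_x\,dx$. Indeed, the reversal of (5) is the free path started at $(q_t,-p_t)$ and driven by the Brownian motion $B_t-B_{t-s}$, and for each fixed $B$ the affine map $(q,p)\mapsto(q_t,-p_t)$ preserves Lebesgue measure.

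Time reversal also preserves $\Omega_{\mathcal O}$ and both terms of $S$. By (6), the density of $\mathbb P_\mu=\int\mathbb P_x\,\mu(dx)$ with respect to $\mathbb Q$ is proportional to
$$\mathbf 1_{\Omega_{\mathcal O}}\exp\Big(-\frac{H(x_0)+H(x_t)}{2T}-\frac S{\sigma^2}\Big).$$
So $\mathbb P_\mu$ is invariant under time reversal, and $(q_t,-p_t)$ has law $\mu$ under $\mathbb P_\mu$. As $\mu$ is even in $p$, this gives $\mu P_t=\mu$.

*(b)* Take $t=1$. For $x,y\in\mathbb R^{2n}$, let $h_{x,y}\in\Omega$ be the cubic polynomial path whose position and velocity are $x$ at time $0$ and $y$ at time $1$. It depends linearly on $(x,y)$. Put $\zeta=(I_1,\dot I_1)$ and $\xi=I-h_{0,\zeta}$, that is,
$$\xi_s=I_s-(3s^2-2s^3)I_1-(s^3-s^2)\dot I_1 .$$
In each coordinate,
$$\operatorname{Cov}(I_s,I_1)=\sigma^2\Big(\frac{s^2}2-\frac{s^3}6\Big),\qquad \operatorname{Cov}(I_s,\dot I_1)=\frac{\sigma^2s^2}2,\qquad \operatorname{Var}\dot I_1=\sigma^2 .$$
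Hence $\zeta$ is nondegenerate and uncorrelated with $\xi$. Being jointly Gaussian, $\zeta$ and $\xi$ are independent.

The free path (5) equals $h_{x,y}+\xi$, where its final state $y=(q+p,p)+\zeta$ has a positive, jointly continuous Gaussian density $g(x,y)$. Since $\mathbb P_x=D\,\mathbb Q_x$, the measure $P_1(x,\cdot)$ has density
$$r(x,y)=g(x,y)\,\mathbb E\,D(h_{x,y}+\xi).$$
By Fatou's lemma, $r$ is lower semicontinuous.

Finally, let $x,y\in\mathcal X$. Since $\mathcal O$ is open and connected, some $\omega\in\Omega_{\mathcal O}$ has initial state $x$ and final state $y$: take short straight pieces with the prescribed velocities at the two ends, join them by a polygonal path in $\mathcal O$, and smooth the corners. The path $w=\omega-h_{x,y}$ and its derivative vanish at both ends.

With positive probability, $\sigma B$ is as close as we wish to $\dot w$ in the uniform norm. On that event $\zeta$ is close to $0$, and both $I$ and $\xi$ are close to $w$ in $C^1$. So $h_{x,y}+\xi\in\Omega_{\mathcal O}$ with positive probability, and $r(x,y)>0$. ∎

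## 4. Proof of the theorem

Let $\mathcal C=\{V\le16K\}$, and let $\mathcal B\subset\mathcal X$ be a closed ball. By Lemma 2(b), $r\ge\delta$ on the compact set $\mathcal C\times\mathcal B$ for some $\delta>0$. Thus the measure $\lambda(dy)=\delta\mathbf 1_{\mathcal B}(y)\,dy$ satisfies
$$P_1(x,\cdot)\ge\lambda\qquad\text{for all }x\in\mathcal C.$$
Decrease $\delta$ so that $\lambda(V)<2K$, and define $A>0$ by $\lambda(A+V)=2K$. For a signed measure $m$, put
$$\|m\|=\int(A+V)\,d|m|.$$
Then $\|\lambda\|=2K$, and (4) gives $\|P_1(x,\cdot)\|\le A+K+\frac12V(x)$.

Now subtract $\lambda$ from $P_1(x,\cdot)$.

- If $x\in\mathcal C$, this lowers the norm by exactly $2K$.
- If $x\notin\mathcal C$, it raises the norm by at most $2K$, and $2K\le\frac14V(x)-2K$.

In both cases,
$$\|P_1(x,\cdot)-\lambda\|\le A-K+\tfrac34V(x)\le\theta\,\big(A+V(x)\big),\qquad\theta=\max\{\tfrac34,\,1-K/A\}<1 .$$

Suppose that $\|m\|<\infty$ and $m(\mathcal X)=0$. Then $mP_1=\int(P_1(x,\cdot)-\lambda)\,m(dx)$, so $\|mP_1\|\le\theta\|m\|$. By (4), we also have $\|mP_s\|\le(1+K/A)\|m\|$ for every $s\ge0$. Since $P_s$ preserves total mass, iteration gives
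$$\|mP_t\|\le(1+K/A)\,\theta^{\,t-1}\|m\|\qquad\text{for all }t\ge0. \tag{7}$$

Every invariant probability measure $\pi$ satisfies $\pi(V)\le K$. Indeed, by (4),
$$\pi(V\wedge R)=\pi\big(P_t(V\wedge R)\big)\le\pi\big((e^{-t}V+K)\wedge R\big),$$
and we let $t\to\infty$ and then $R\to\infty$. By Lemma 2(a) this applies to $\mu$, so $\mu(W)<\infty$. Applying (7) to $m=\pi-\mu$ shows that $\pi=\mu$.

Finally, apply (7) to $m=\nu-\mu$. The ratio $(A+V)/(1+W)$ lies between two positive constants, so we obtain the stated estimate with $\eta=-\log\theta$. ∎

## 5. A consequence of the exact weight

The proof of the theorem is complete. Unlike (2), the weight $e^{bH}$ is even in $p$. This gives a quick proof of the exponential $L^2$ decay established by hypocoercivity in [5], though without the explicit constants found there.

**Corollary.** *There is $C'$ such that $\|P_tf\|_{L^2(\mu)}\le C'e^{-\eta t}\|f\|_{L^2(\mu)}$ for all $t\ge0$ and all $f\in L^2(\mu)$ with $\mu(f)=0$.*

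*Proof.* Let $Jf(q,p)=(P_tf)(q,-p)$ and $\|f\|_W=\sup|f|/(1+W)$. The operator $J$ is bounded on $L^2(\mu)$ and preserves the mean. It is self-adjoint because $\mathbb P_\mu$ is invariant under time reversal. The theorem with $\nu=\delta_x$, together with the evenness of $W$, gives $\|Jf\|_W\le C'e^{-\eta t}\|f\|_W$ when $\mu(f)=0$.

Let $f$ be bounded, with mean zero and $\|f\|_{L^2(\mu)}=1$. Jensen's inequality for the spectral measure of $J^2$ gives
$$\|P_tf\|_{L^2(\mu)}^{2k}=\langle f,J^2f\rangle^k\le\langle f,J^{2k}f\rangle\le\|f\|_\infty^2\,\mu(1+W)\,(C'e^{-\eta t})^{2k}.$$
Take $2k$-th roots, let $k\to\infty$, and extend by density. ∎

## References

1. D. P. Herzog and J. C. Mattingly, *Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials*, Comm. Pure Appl. Math. 72 (2019); arXiv:1711.02250.
2. B. Cooke, D. P. Herzog, J. C. Mattingly, S. A. McKinley and S. C. Schmidler, *Geometric ergodicity of two-dimensional Hamiltonian systems with a Lennard–Jones-like repulsive potential*, Commun. Math. Sci. 15 (2017); arXiv:1104.3842.
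3. Y. Lu and J. C. Mattingly, *Geometric ergodicity of Langevin dynamics with Coulomb interactions*, Nonlinearity 33 (2020); arXiv:1902.00602.
4. F. Baudoin, M. Gordina and D. P. Herzog, *Gamma calculus beyond Villani and explicit convergence estimates for Langevin dynamics with singular potentials*, arXiv:1907.03092.
5. E. Camrud, D. P. Herzog, G. Stoltz and M. Gordina, *Weighted $L^2$-contractivity of Langevin dynamics with singular potentials*, arXiv:2104.10574.
6. J. Bao, R. Fang and J. Wang, *Exponential ergodicity of Lévy driven Langevin dynamics with singular potentials*, arXiv:2302.00296.
7. B. Mian and H. D. Nguyen, *Lyapunov functions for the Langevin equation with dissipative damping*, arXiv:2611.01187.
8. L. Wu, *Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems*, Stochastic Process. Appl. 91 (2001).
9. R. Song and L. Xie, *Well-posedness and long time behavior of singular Langevin stochastic differential equations*, arXiv:1804.05086.
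10. A. Guillin, B. Nectoux and L. Wu, *Quasi-stationary distribution for Hamiltonian dynamics with singular potentials*, Probab. Theory Related Fields 185 (2023); hal-03276880.
11. A. Falk, A. Habring, C. Griesbacher and T. Pock, *Accelerated sampling with the inertial Langevin algorithm*, arXiv:2510.06723.
12. L. Onsager and S. Machlup, *Fluctuations and irreversible processes*, Phys. Rev. 91 (1953).
13. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Springer Basel, 2011, 109–117.
14. J. A. Cañizo and S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, arXiv:2110.09650.
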